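\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CiM}{C^\infty(M)}
\newcommand{\bbnu}{[\![\nu]\!]}
\newcommand{\K}{\mathbb{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\inu}{\tfrac1\nu}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Parity in the Weyl bundle\\ and quantum moment maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gutt and Rawnsley which
determines the vector fields that are inner derivations of a Fedosov star
product. Commutators in the Weyl bundle, evaluated on the zero section,
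define a pairing whose kernel consists of the even sections. We obtain
both the sufficiency and the necessity of Kravchenko's condition from
this observation, without first determining which vector fields leave the
star product invariant.
\end{abstract}

\section{Introduction}

A quantum moment map \cite{Xu} expresses the vector fields of an action as
star commutators. For the Fedosov star product built on $(M,\omega)$ from
a symplectic connection $\nabla$ and a series $\Omega$ of closed
$2$-forms, a vector field $X$ equals $\inu\ad_*\lambda$ exactly when
$\Lie_X\nabla=0$ and $i(X)(\omega-\Omega)=d\lambda$. Sufficiency is due
to Kravchenko \cite{Kr}, and the equivalence to Gutt and Rawnsley
\cite[Theorem 6.2]{GR}.

Here we derive this theorem from Fedosov's construction alone. We need no
curvature identity for affine vector fields, no description of the
derivations of a star product, and no result recovering $\nabla$ or
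$\Omega$ from its cochains. Section~\ref{sec:fed} fixes notation,
Sections~\ref{sec:pair} and~\ref{sec:mom} contain the proof, and
Section~\ref{sec:inv} gives the application to compact groups.

\section{Fedosov star products}\label{sec:fed}

The material in this section is Fedosov's \cite{F1,F2}, with the sign
conventions of \cite{GR}. Functions take values in $\K=\mathbb R$ or
$\mathbb C$. Fix a symplectic manifold $(M,\omega)$, a torsion free
connection $\nabla$ with $\nabla\omega=0$, and a series
$\Omega=\sum_{k\ge1}\nu^k\Omega_k$ of closed $2$-forms.

The fibre $\W_x$ of the \textbf{Weyl bundle} consists of the formal power
series in $\nu$ and $y\in T_xM$, with the product
\begin{equation}\label{moyal}
a\circ b=\sum_{k\ge0}\frac{(\nu/2)^k}{k!}\,
\Lambda^{i_1j_1}\cdots\Lambda^{i_kj_k}\,
\frac{\partial^ka}{\partial y^{i_1}\cdots\partial y^{i_k}}\,
\frac{\partial^kb}{\partial y^{j_1}\cdots\partial y^{j_k}},
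\end{equation}
where $\Lambda^{ij}\omega_{jk}=\delta^i_k$. This product is graded by the
\textbf{degree}, for which $\deg y^i=1$ and $\deg\nu=2$. We write $O(k)$
for terms of degree at least $k$, and $\sigma$ for evaluation at $y=0$.
Since
\begin{equation}\label{lin}
\inu[\omega(Y,y),a]=Y^i\frac{\partial a}{\partial y^i},
\qquad Y\in T_xM,
\end{equation}
an element $a$ is central if and only if $a=\sigma(a)$.

On $\W$-valued forms, let $\partial$ be the covariant exterior derivative
of $\nabla$. Then $\partial^2=\inu\ad\overline R$, where $\overline R$ is
the curvature of $\nabla$ written as a $2$-form quadratic in $y$. Put
$\delta=dx^i\wedge\partial/\partial y^i$. On $q$-forms homogeneous of
order $p$ in $y$, put
$\delta^{-1}=\frac1{p+q}\,y^k\,i(\partial/\partial x^k)$, with
$\delta^{-1}=0$ if $p=q=0$. The recursion
\begin{equation}\label{rec}
r=\delta^{-1}\bigl(\Omega-\overline R+\partial r-\inu r\circ r\bigr)
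\end{equation}
defines a $\W$-valued $1$-form $r=O(3)$ with $\sigma(r)=0$ and
\begin{equation}\label{fed}
\delta r+\inu r\circ r=\Omega-\overline R+\partial r.
\end{equation}
The \textbf{Fedosov connection} is $D=\partial-\delta-\inu\ad r$. By
(\ref{lin}), its covariant derivative along a vector field $Y$ is the
derivation
\begin{equation}\label{D}
D_Ya=\nabla_Ya-\inu[A(Y),a],\qquad A(Y)=\omega(Y,y)+r(Y).
\end{equation}

For each $u\in\CiM\bbnu$ there is exactly one section $Qu$ with $DQu=0$
and $\sigma(Qu)=u$. It satisfies
$Qu=u+\delta^{-1}(\partial Qu-\inu[r,Qu])$, so that
\begin{equation}\label{taylor}
Qu=u+du(y)+\tfrac12\nabla^2u(y,y)+O(3),\qquad u\in\CiM.
\end{equation}
The \textbf{Fedosov star product} $*=*_{\nabla,\Omega}$ is defined by
$Q(u*v)=Qu\circ Qv$.

\begin{definition}
A vector field $X$ on $M$ is an \textbf{inner derivation} of a star
product $*$ if there is a $\lambda\in\CiM\bbnu$ with
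$X=\inu\ad_*\lambda$, that is, $Xu=\inu(\lambda*u-u*\lambda)$ for all
$u$.
\end{definition}

\section{Parity}\label{sec:pair}

\begin{definition}
A section of $\W$ is \textbf{even} if it is unchanged by $y\mapsto-y$.
The \textbf{pairing} of two sections is
$\pair ab=\sigma\bigl(\inu[a,b]\bigr)$.
\end{definition}

Only the terms of (\ref{moyal}) with $k$ odd contribute to a commutator,
and the derivatives of odd order of an even section vanish at $y=0$.
Hence \emph{an even section pairs to zero with every section}. The second
part of the next lemma is a converse; the first part is well known.

\begin{lemma}\label{test}
Let $b$ be a section of $\W$.
\begin{itemize}
\item[\rm(i)] If $[b,Qu]=0$ for all $u$, then $b=\sigma(b)$.
\item[\rm(ii)] If $\pair b{Qu}=0$ for all $u$, then $b$ is even.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $x\in M$. The values $Qu(x)$ form a unital $\K\bbnu$-subalgebra of
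$\W_x$. By (\ref{taylor}) it contains an element $y^i+O(2)$ for each $i$,
so it is dense for the filtration by degree. In either hypothesis we may
therefore replace $Qu(x)$ by any element of $\W_x$. This proves (i).

For (ii), pair $b(x)$ with the monomials in $y$ of a given odd order $k$.
Only the $k$th term of (\ref{moyal}) contributes. As $\Lambda$ is
invertible, all the $k$th derivatives of $b(x)$ vanish at $y=0$.
\end{proof}

Setting $y=0$ in (\ref{D}) gives, for every section $b$,
\begin{equation}\label{sD}
\sigma(D_Yb)=Y\sigma(b)-\pair{A(Y)}b.
\end{equation}
Doing the same in (\ref{fed}) produces the form $\omega-\Omega$.

\begin{lemma}\label{key}
Let $X$ be any vector field. If $b-A(X)$ is even, then
\[
\sigma(Db)=d\sigma(b)-i(X)(\omega-\Omega).
\]
\end{lemma}

\begin{proof}
Expanding the commutator with (\ref{lin}), and then using (\ref{fed}), we
find
\begin{align*}
\inu[A(Y),A(X)]
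&=\omega(X,Y)+\bigl(\delta r+\inu r\circ r\bigr)(Y,X)\\
&=\omega(X,Y)+\bigl(\Omega-\overline R+\partial r\bigr)(Y,X).
\end{align*}
Both $\overline R$ and $\partial r$ vanish at $y=0$. Thus
$\pair{A(Y)}b=\pair{A(Y)}{A(X)}=(\omega-\Omega)(X,Y)$, and we substitute
this in (\ref{sD}).
\end{proof}

\section{Moment maps for Fedosov star products}\label{sec:mom}

Gutt and Rawnsley \cite{GR} use a Cartan formula, also found in Neumaier
\cite{Ne}, to represent $\Lie_X$ on flat sections by a section $T$ of
$\W$. They then compute all of $DT$ for an affine field $X$ preserving
$\omega$ and $\Omega$; see also \cite[Proposition 4.1]{FL}. For necessity
they must know beforehand that $X$ has these invariance properties. They
deduce this from their extension of Lichnerowicz's theorem on the
connection of a star product \cite{Li}, and from \cite{BCG}.
M\"uller-Bahns and Neumaier \cite{MN}, who allow more general
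normalisations of $r$, instead parametrise all derivations of $*$ and
compute $DT$ for every symplectic $X$.

We keep the section $T$ of these papers. We also use the observation,
found in \cite[Section 3]{MN} and, for K\"ahler manifolds, in
\cite[Lemma 5.6]{CLL}, that invariance makes $DT$ central. The two lemmas
above replace the computation of $DT$ and the preliminary results on
invariance.

Let $X$ be a symplectic vector field. As $\nabla$ has no torsion, the Lie
derivative acts on sections of $\W$ by
$\Lie_X=\nabla_X+(\nabla_iX)^jy^i\,\partial/\partial y^j$. As
$i(X)\omega$ is closed, $\omega(\nabla_YX,Z)$ is symmetric in $Y$ and
$Z$, so the second term is $\inu\ad\bigl(\frac12\omega(\nabla_yX,y)\bigr)$.
By (\ref{D}), then,
\begin{equation}\label{T}
\Lie_XQu=\inu[T,Qu],\qquad T=A(X)+\tfrac12\omega(\nabla_yX,y).
\end{equation}
Note that $\sigma(T)=0$ and that $T-A(X)$ is even.

\medskip\noindent\textbf{Sufficiency.}
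Suppose that $\Lie_X\nabla=0$ and $i(X)(\omega-\Omega)=d\lambda$. Then
$\Lie_X(\omega-\Omega)=0$ at each order in $\nu$, so $X$ preserves
$\omega$, $\nabla$ and $\Omega$. By induction on the degree in
(\ref{rec}) it preserves $r$, so $\Lie_X$ commutes with $D$. Hence
$\Lie_XQu$ is flat, and (\ref{T}) becomes
\begin{equation}\label{flat}
Q(Xu)=\inu[T,Qu].
\end{equation}
Applying $D_Y$ gives $[D_YT,Qu]=0$ for all $u$. By Lemma~\ref{test}(i)
and Lemma~\ref{key},
\[
DT=\sigma(DT)=-i(X)(\omega-\Omega)=-d\lambda.
\]
Thus $\lambda+T=Q\lambda$, and (\ref{flat}) says that
$X=\inu\ad_*\lambda$.

\medskip\noindent\textbf{Necessity.}
Suppose that $X$ is any vector field with $X=\inu\ad_*\lambda$. By the
definition of $*$, and by (\ref{sD}) with $b=Qu$,
\[
\pair{Q\lambda}{Qu}=Xu=\pair{A(X)}{Qu}
\]
for all $u$. So $Q\lambda-A(X)$ is even by Lemma~\ref{test}(ii), and
Lemma~\ref{key} with $b=Q\lambda$ gives
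\[
d\lambda=i(X)(\omega-\Omega).
\]

It remains to see that $X$ preserves $\nabla$. The last equation at order
$\nu^0$ shows that $X$ is symplectic, so (\ref{T}) applies. The section
$c=Q\lambda-T$ is even, and its expansion by degree is therefore
$c=c_0+c_2+O(4)$, with $c_0$ a function. For $u\in\CiM$, equations
(\ref{T}) and (\ref{taylor}) give
\begin{equation}\label{hess}
\inu[c,Qu]=Q(Xu)-\Lie_XQu
=\tfrac12\,du\bigl((\Lie_X\nabla)(y,y)\bigr)+O(3),
\end{equation}
since $\Lie_X$ commutes with $d$ and
$\nabla^2(Xu)-\Lie_X\nabla^2u=du\bigl((\Lie_X\nabla)(\cdot,\cdot)\bigr)$.
In degree $1$, equation (\ref{hess}) says that $[c_2,du(y)]=0$ for all
$u$, so $c_2$ is central. Its left side is then
$\inu[O(4),\,Qu-u]=O(3)$, and in degree $2$ we obtain
$(\Lie_X\nabla)(y,y)=0$. The tensor $\Lie_X\nabla$ is symmetric because
$\nabla$ has no torsion, so it vanishes.

\medskip
We have proved:

\begin{theorem}[Kravchenko; Gutt and Rawnsley]\label{main}
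Let $X$ be a vector field on $M$ and let $\lambda\in\CiM\bbnu$. For
$*=*_{\nabla,\Omega}$, the equality $X=\inu\ad_*\lambda$ holds if and
only if
\[
\Lie_X\nabla=0\qquad\text{and}\qquad i(X)\omega-i(X)\Omega=d\lambda.
\]
In particular, $X$ is an inner derivation precisely when it preserves
$\nabla$ and $i(X)(\omega-\Omega)$ is exact.
\end{theorem}

\begin{remark}
The invariance criterion used in the original proof
\cite[Lemma 6.1]{GR} can now be read off from the theorem. On a
contractible open set every $\K\bbnu$-linear derivation of $*$ has the
form $\inu\ad_*\lambda$ \cite{BCG}, and every closed $1$-form is exact.
Applying Theorem~\ref{main} on such sets shows that the vector fields
which are derivations of $*_{\nabla,\Omega}$ are those preserving
$\omega$, $\nabla$ and $\Omega$.
\end{remark}

\section{Moment maps for invariant star products}\label{sec:inv}

The passage to other star products follows \cite[Section 7]{GR}, and
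rests on the following result of Bertelson, Bieliavsky and Gutt
\cite{BBG}. Let $*$ be a differential star product on $(M,\omega)$ whose
commutator begins with $\nu\Lambda^{ij}\partial_iu\,\partial_jv$. Suppose
that $*$ and a symplectic connection $\nabla$ are invariant under a Lie
group of symplectomorphisms, or a Lie algebra of symplectic vector
fields. Then there are an invariant series $\Omega'$ of closed $2$-forms
and an equivariant equivalence
$S=\mathrm{Id}+\sum_{k\ge1}\nu^kS_k$ from $*'=*_{\nabla,\Omega'}$ to $*$.
The characteristic class of $*$ is represented by $\inu(\omega-\Omega')$.

Let $X$ be a vector field of the action. Since $S$ commutes with $X$, the
equations $X=\inu\ad_{*'}\lambda$ and $X=\inu\ad_*S\lambda$ are
equivalent. By Theorem~\ref{main}, $X$ is inner for $*$ if and only if
$i(X)(\omega-\Omega')$ is exact.

For a compact group $G$ with Lie algebra $\g$, averaging provides an
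invariant symplectic connection. It also lets us change the
representative. Suppose that $\Omega=\Omega'+d\beta$ and that
$i(X)(\omega-\Omega)$ is exact for all $X\in\g$. Then $\Omega$, and hence
$d\beta$, is invariant under the identity component of $G$. After
averaging $\beta$ over that component we have
$i(X)d\beta=-d(\beta(X))$, so $i(X)(\omega-\Omega')$ is exact as well.
This gives:

\begin{theorem}[Gutt and Rawnsley]
Let $*$ be a differential star product on $(M,\omega)$, invariant under a
compact Lie group of symplectomorphisms with Lie algebra $\g$. Every
$X\in\g$ is an inner derivation of $*$ if and only if the characteristic
class of $*$ has a representative $\inu(\omega-\Omega)$ for which
$i(X)(\omega-\Omega)$ is exact for all $X\in\g$.
\end{theorem}

\end{document}
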